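\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\SRV}{\mathrm{SRV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}

\title{Rolling Validation with Minimal Stability:\\
Exact Thresholds for Consistent Online Model Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
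Weighted rolling validation (wRV) chooses among online estimators by their weighted one-step-ahead prediction errors. Suppose the inferior candidate has risk of order $i^{-a}$ after $i$ samples and moves by $O(i^{-b})$ when one sample is replaced. The consistency theorem of Zhang and Lei requires $b>(1+a)/2$, which forces the variance of that candidate to be negligible relative to its risk. We determine the exact range of exponents in which wRV is consistent. When the convergence rates differ, the endpoint $b=(1+a)/2$ is allowed, the superior candidate needs no stability, and the selection is eventually correct almost surely. For permutation-invariant estimators with different rates, no stability is needed at all. We then show that data-driven weights are consistent for every $b>a/2$, even if the risks differ only by a constant factor, and that no selection rule is consistent in general at $b=a/2$. Finally, we prove that wRV is consistent and asymptotically efficient for projection and sieve-SGD estimators, including overfitting ones, and we find the exact stability rate of sieve-SGD.
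\end{abstract}

\section{Introduction}
An online estimator is revised whenever a sample arrives, and its accuracy depends on a whole sequence of hyperparameters. To choose among such sequences, Zhang and Lei \cite{ZL} proposed weighted rolling validation (wRV). Each candidate predicts the next response before training on it, the squared error at step $i$ receives weight $i^\xi$, and the candidate with the smallest total is selected.

Their main result \cite[Theorem 4.1]{ZL} compares a superior sequence $\{g_i\}$ with an inferior sequence $\{h_i\}$. Let the risks be of order $i^{-a_g}$ and $i^{-a_h}$, and let the effects of replacing one sample be of order $i^{-b_g}$ and $i^{-b_h}$. The theorem states that wRV selects $g$ with probability tending to one if
\begin{equation}\label{eq:ZL}
a_h<1,\qquad b_h>\frac{1+a_h}{2},\qquad b_g>\frac12+a_h-\frac{a_g}{2}.
\end{equation}
The middle condition is restrictive. By the Efron--Stein inequality \cite{ES}, it makes the integrated variance of $h_i$ at most of order $i^{1-2b_h}=o(i^{-a_h})$. The theorem can therefore reject only candidates whose risk is almost entirely bias. Candidates that overfit, or that balance bias and variance with a poor constant, are not covered. Zhang and Lei observed in simulations that wRV rejects overfitting projection estimators, and left the proof open \cite[Section 6.1]{ZL}. They also conjectured that their stability bound for sieve stochastic gradient descent (sieve-SGD) could be improved \cite[Section 6.3]{ZL}.

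In this work we find how much stability is really needed. Theorem~\ref{th:main} replaces \eqref{eq:ZL} by necessary and sufficient conditions on the exponents, for every $\xi\ge0$ and all rates up to the parametric one. It shows that some stability is unavoidable for a fixed $\xi$, so we next ask what can be achieved by any rule. Theorem~\ref{th:self} gives the answer. Rolling validation with self-tuned weights works under any polynomial improvement of the trivial stability bound, and no rule works under the trivial bound alone. Theorems~\ref{th:sieve} and~\ref{th:stab} then answer the two questions about sieve estimators.

The main idea is that a rolling criterion observes a candidate at many sample sizes. The error at one sample size need not concentrate. However, errors at widely separated sample sizes are almost uncorrelated, so an inferior candidate cannot be lucky at all of them.

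\paragraph{Related work.}
The closest results are those of \cite{ZL} and their treatment in Lei's monograph \cite[Section 3.3]{Lei}, which also assumes stability. Unweighted rolling validation is the prequential criterion of Dawid \cite{Dawid}, and its consistency for selecting a linear model is classical \cite{Wei}. Martingale methods relate it to the \emph{realized} errors of arbitrary algorithms \cite{SD,Benkeser}, and our Lemma~\ref{lem:noise} is of this kind. The difficulty here is to pass from realized to \emph{expected} risk. For batch cross-validation, Yang \cite{Yang} assumes lower bounds on the error that hold with probability close to one. We need only a fixed positive probability.

We combine two known tools. One is the variance inequality for symmetric statistics that follows from the Hoeffding decomposition \cite{ES,DKS}. The other is logarithmic averaging, as used in almost sure central limit theory \cite{LP,BC}. Theorem~\ref{th:sieve} is an online counterpart of Li's optimality theorem \cite{Li}. Its proof uses the linearization of Polyak and Juditsky \cite{PJ} and a last-iterate argument in the style of \cite{YP}. Single-run loss asymptotics for SGD in power-law models are studied, for a different purpose, in \cite{Wen}.

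\paragraph{Notation.}
The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L_2(P_X)$. The $\sigma$-algebra of the first $i$ samples is $F^i$, and $X$ is a covariate drawn independently of the data. We write $\wedge$ for the minimum. The relation $x\lesssim y$ means $x\le Cy$ with $C$ free of the time indices, and $x\asymp y$ means $x\lesssim y\lesssim x$.

\section{The Problem of Online Model Selection}\label{sec:problem}
We observe $(X_i,Y_i)$, $i\ge1$, with regression function $f_0(x)=\E[Y_1\mid X_1=x]$ and noise $\epsilon_i=Y_i-f_0(X_i)$. A \emph{candidate} is a sequence $\hat f=\{\hat f_i\}$ in which $\hat f_i$ is a measurable function of the first $i$ samples. Its risk $r(\hat f_i)=\|\hat f_i-f_0\|^2$ is always assumed to have a finite mean. Given finitely many candidates, the goal set in \cite{ZL} is to find the index $k^*$, when there is one, with
\begin{equation}\label{eq:goal}
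\limsup_{i\to\infty}\ \E r(\hat f_i^{(k^*)})\big/\E r(\hat f_i^{(k)})<1\quad\text{for all }k\ne k^*.
\end{equation}

Two examples are built from a basis $\{\phi_k\}$ and a dimension $J_i=\lceil Bi^\alpha\rceil$, where $B,\alpha>0$. The \emph{projection estimator} is
\begin{equation}\label{eq:proj}
\hat f_n=\frac1n\sum_{j=1}^nY_j\sum_{k\le J_n}\phi_k(X_j)\phi_k.
\end{equation}
\emph{Sieve-SGD} \cite{ZS} uses step sizes $\gamma_i=Ai^{-\zeta}$ with $A,\zeta>0$, and the kernels $\cK_i(x,\cdot)=\sum_{k\le J_i}k^{-2\omega}\phi_k(x)\phi_k$. Starting from $\tilde f_0=0$, it computes
\begin{equation}\label{eq:sgd}
\tilde f_i=\tilde f_{i-1}+\gamma_i\{Y_i-\tilde f_{i-1}(X_i)\}\cK_i(X_i,\cdot),\qquad \hat f_n=\frac1n\sum_{i=1}^n\tilde f_i.
\end{equation}

\section{Methods: Fixed and Self-Tuned Weights}\label{sec:methods}
For a fixed $\xi\ge0$, the wRV statistic of \cite{ZL} is
\[
\RV_n(\hat f)=\sum_{i=1}^n i^\xi\{\hat f_i(X_{i+1})-Y_{i+1}\}^2.
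\]

We also introduce a version in which the data choose the exponent. Split time into blocks $I_k=\{i:2^{k-1}\le i<2^k\}$. For two candidates $g$ and $h$, record the block losses and the block disagreement
\[
L_k(\hat f)=\sum_{i\in I_k}\{\hat f_i(X_{i+1})-Y_{i+1}\}^2,\qquad V_k=\sum_{i\in I_k}\{g_i(X_{i+1})-h_i(X_{i+1})\}^2.
\]
After $N$ complete blocks, \emph{self-tuned rolling validation} selects the candidate with the smaller value of
\begin{equation}\label{eq:SRV}
\SRV_N(\hat f)=\sum_{k=1}^N\frac{2^{-k\hat c_N}}{k}L_k(\hat f),\qquad\text{where}\quad \hat c_N=\max_{\sqrt N\le k\le N}\frac{\log_2(1+V_k)}{k}.
\end{equation}
The number $\hat c_N$ estimates the growth exponent of the excess block losses, so the factor $2^{-k\hat c_N}$ puts the blocks on a common scale. The rule makes one pass, refits nothing, and stores $O(\log n)$ numbers after $n$ samples.

\section{Consistency of Rolling Validation, Fixed Weighting Exponent}\label{sec:fixed}
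By a union bound it is enough to compare a superior candidate $g$ with one inferior candidate $h$. We call wRV \emph{consistent} if $\P\{\RV_n(g)<\RV_n(h)\}\to1$. The two assumptions below are implied by the hypotheses of \cite[Theorem 4.1]{ZL}.

\begin{assumption}\label{as:iid}
The samples are IID, $\E Y_1^2<\infty$, and $\E[\epsilon_1^2\mid X_1]\le\sigma^2$ for a constant $\sigma>0$.
\end{assumption}

\begin{assumption}\label{as:gap}
For some $0\le a_h\le a_g\le1$,
\[
\liminf_i i^{a_h}\E r(h_i)=M_h\in(0,\infty),\qquad \limsup_i i^{a_g}\E r(g_i)=M_g<\infty.
\]
Either $a_g>a_h$ (a \emph{rate gap}), or $a_g=a_h$ and $M_g<M_h$ (a \emph{constant gap}). Moreover, $\limsup_i i^{2a_h}\E\{h_i(X)-f_0(X)\}^4<\infty$. Under a constant gap, the same fourth moment bound holds for $g$.
\end{assumption}

Let $\nabla_j\hat f_i$ be $\hat f_i$ minus the estimate obtained after replacing the $j$-th sample by an independent copy.

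\begin{definition}
A candidate is \emph{$b$-stable} if $\E\|\nabla_j\hat f_i\|^2\lesssim i^{-2b}$ for all $j\le i$. It is \emph{symmetric} if every $\hat f_i$ is invariant under permutations of its $i$ training samples.
\end{definition}

This notion of stability is weaker than that of \cite{ZL}, where the bound must hold almost surely given $F^j$. Assumption~\ref{as:gap} alone makes $h$ an $(a_h/2)$-stable candidate, because $\E\|\nabla_jh_i\|^2\le4\E r(h_i)$. We call this the trivial bound. Our first theorem gives the exact range of consistency.

\begin{theorem}\label{th:main}
Fix $\xi\ge0$, $0\le a_h\le a_g\le1$ and $b_g,b_h\ge0$, and consider the following conditions.
\begin{center}\upshape
\begin{tabular}{clll}
\hline
Case & Parameters & General candidates & Symmetric candidates\\
\hline
1 & $a_g>a_h$, $(\xi,a_g)\ne(0,1)$ & $b_h\ge(1+a_h)/2$ & no stability needed\\
2 & $a_g=1>a_h$, $\xi=0$ & $b_h>a_h/2$ & no stability needed\\
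3 & $a_g=a_h<1$ & $b_g\wedge b_h>(1+a_h)/2$ & $b_g\wedge b_h>(1+a_h)/2$\\
4 & $a_g=a_h=1$, $\xi=0$ & $b_g\wedge b_h\ge1$ & no stability needed\\
5 & $a_g=a_h=1$, $\xi>0$ & no exponents suffice & no exponents suffice\\
\hline
\end{tabular}
\end{center}
\begin{enumerate}
\item Under Assumptions~\ref{as:iid} and~\ref{as:gap}, wRV is consistent if $g$ is $b_g$-stable, $h$ is $b_h$-stable and the relevant condition holds. In Cases 1 and 2, neither stability nor symmetry is required of $g$.
\item If the relevant condition fails, there are a distribution and a $b_g$-stable $g$ and $b_h$-stable $h$, symmetric for the last column, that satisfy both assumptions and have $\liminf_n\P\{\RV_n(h)<\RV_n(g)\}>0$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. The counterexamples satisfy their moment and stability bounds deterministically, so part 2 also applies under the stronger definitions of \cite{ZL}.

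\begin{remark}
In Cases 1 and 2, the theorem removes the last condition of \eqref{eq:ZL} and admits the endpoint $b_h=(1+a_h)/2$. No candidate whose variance is comparable to its risk can be more stable than this, and overfitting sieve estimators attain it (Section~\ref{sec:sieve}). Case 3 shows that \eqref{eq:ZL} is optimal under a constant gap. Case 4 is excluded in \cite{ZL}. It shows that unweighted rolling validation separates two black-box estimators with parametric rates, which leave-one-out cross-validation fails to do even in linear models \cite{Shao}.
\end{remark}

When the rates differ, more is true. The rates need not be polynomial, their ratio may vanish arbitrarily slowly, and fourth moments can be dropped.

\begin{theorem}\label{th:rate}
Let Assumption~\ref{as:iid} hold, and let $\rho_i>0$ be nonincreasing with $n^{-\xi}\sum_{i\le n}i^\xi\rho_i\to\infty$. Suppose that
\[
\liminf_i\P\big[\{h_i(X)-f_0(X)\}^2\ge\rho_i\big]>0,\qquad \E r(g_i)=o(\rho_i),
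\]
and that either $h$ is symmetric or $\E\|\nabla_jh_i\|^2\lesssim\rho_i/i$ for all $j\le i$. Then wRV is consistent. If in addition $\rho_i\asymp i^{-a_h}$ and $\E r(g_i)\lesssim i^{-a_g}$ with $a_h<a_g\le1$, then almost surely $\RV_n(g)<\RV_n(h)$ for all large $n$.
\end{theorem}

The proof is in Appendix~\ref{app:rate}.

\subsection{Outline of the Analysis and Key Lemmas}
For a candidate $\hat f$, put $e_i=\hat f_i-f_0$ and
\[
Q_n(\hat f)=\sum_{i\le n}i^\xi e_i(X_{i+1})^2,\qquad \RV_n^\circ(\hat f)=\RV_n(\hat f)-\sum_{i\le n}i^\xi\epsilon_{i+1}^2.
\]
The subtracted sum is common to all candidates. The first lemma reduces the problem to comparing $Q_n(g)$ with $Q_n(h)$.

\begin{lemma}\label{lem:noise}
Under Assumption~\ref{as:iid}, for every candidate and all $\eta,t>0$,
\begin{equation}\label{eq:noise}
\P\big\{|\RV_m^\circ-Q_m|\le\eta Q_m+tn^\xi\text{ for all }m\le n\big\}\ge1-\frac{8\sigma^2}{\eta t}.
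\end{equation}
Consequently, wRV is consistent if some deterministic sequence $W_n$ satisfies
\begin{equation}\label{eq:crit}
\frac{W_n}{n^\xi}\to\infty,\qquad Q_n(g)=O_P(W_n),\qquad \lim_{v\downarrow0}\liminf_n\P\{Q_n(h)-Q_n(g)\ge vW_n\}=1.
\end{equation}
\end{lemma}

The second lemma says that early errors carry little information about late ones.

\begin{lemma}\label{lem:cov}
Let the samples be IID, let $\rho_i>0$, and put $U_i=e_i(X_{i+1})^2/\rho_i$. Suppose that $\E\|\nabla_j\hat f_i\|^2\lesssim\rho_ii^{-\theta}$ for all $j\le i$, or that $\hat f$ is symmetric and $\theta=1$. Then, uniformly in $i<l$ and $K,K'\ge1$,
\begin{equation}\label{eq:cov}
|\Cov(U_i\wedge K',U_l\wedge K)|\lesssim KK'\,(i/l^\theta)^{1/2}.
\end{equation}
If $\theta=1$, then uniformly over finite sets $S$ of positive integers,
\begin{equation}\label{eq:logvar}
\Var\Big(\sum_{i\in S}\frac{U_i\wedge K}{i}\Big)\lesssim K^2\sum_{i\in S}\frac1i.
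\end{equation}
\end{lemma}

A $b$-stable candidate with $\rho_i=i^{-a}$ has $\theta=2b-a$. If $\theta>1$, as in \cite{ZL}, errors decorrelate within one dyadic block. If $\theta=1$, they decorrelate across blocks. If $0<\theta<1$, they decorrelate only across blocks whose indices have a large ratio. The last lemma exploits this weakest form.

\begin{lemma}\label{lem:loglog}
Let the samples be IID and let $a\in[0,1]$. Suppose that $\limsup_ii^{2a}\E e_i(X)^4<\infty$, and that $\hat f$ is symmetric or $b$-stable for some $b>a/2$. Put $\cA_k(\hat f)=2^{-k(1-a)}\sum_{i\in I_k}e_i(X_{i+1})^2$. Then, uniformly over finite sets $S$,
\begin{equation}\label{eq:window}
\E\Big|\sum_{k\in S}\frac{\cA_k-\E\cA_k}{k}\Big|\lesssim1+\Big(\sum_{k\in S}\frac1k\Big)^{1/2}.
\end{equation}
Moreover, $\sum_{k\le N}(\cA_k-\E\cA_k)/k=o(\log N)$ almost surely.
\end{lemma}

The three lemmas are proved in Appendix~\ref{app:lemmas}. We always use $\cA_k$ with $a=a_h$. With $\pi_*=\int_{1/2}^1t^{-a_h}dt$, Assumption~\ref{as:gap} gives
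\begin{equation}\label{eq:means}
\liminf_k\E\cA_k(h)\ge\pi_*M_h>\pi_*M_g\one(a_g=a_h)\ge\limsup_k\E\cA_k(g).
\end{equation}

\section{Consistency with Self-Tuned Weights}\label{sec:self}
Most failures in Theorem~\ref{th:main} are caused by the weights, which concentrate on a stretch of time over which the errors stay correlated. The rule \eqref{eq:SRV} avoids this. To describe its optimality, define a \emph{selection rule} as any procedure, possibly randomized, that sees the data and the fitted functions of two labeled candidates up to time $n$, and returns a label. It cannot rerun the algorithms on other data.

\begin{theorem}\label{th:self}
\begin{enumerate}
\item Let Assumptions~\ref{as:iid} and~\ref{as:gap} hold. Suppose that $h$ is symmetric or $b$-stable for some $b>a_h/2$. Under a constant gap, suppose the same of $g$. Then
\[
\lim_{N\to\infty}\P\{\SRV_N(g)<\SRV_N(h)\}=1.
\]
\item For any $0\le a_h\le a_g\le1$, there is a pair satisfying Assumptions~\ref{as:iid} and~\ref{as:gap}, with $g$ nonrandom and $h$ being $(a_h/2)$-stable, for which the following holds. For every selection rule and every $n$, the error probabilities under the two labelings of the pair sum to at least $1/2$. If $a_g=a_h$, there is also such a pair with $h$ nonrandom and $g$ being $(a_h/2)$-stable.
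\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:self}. Thus a single rule, which knows none of the exponents, covers all five cases of Theorem~\ref{th:main} at the best possible stability threshold. With finitely many candidates, the superior one wins all of its pairwise comparisons with probability tending to one.

\section{Selection and Stability for Sieve Estimators}\label{sec:sieve}
By Case 3, stability alone cannot justify wRV for two estimators that balance bias and variance at the same rate. For the estimators of Section~\ref{sec:problem} we prove consistency directly.

\begin{assumption}\label{as:sieve}
Assumption~\ref{as:iid} holds, $f_0$ is bounded, and $\E[\epsilon_1^2\mid X_1]\ge\underline\sigma^2>0$. The functions $\phi_k$, $k\ge1$, are uniformly bounded and form an orthonormal basis of $L_2(\nu)$, where $P_X$ has a density with respect to $\nu$ taking values in $[\underline p,\bar p]\subset(0,\infty)$. Each candidate is one of the following:
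\begin{itemize}
\item a projection estimator \eqref{eq:proj} with $\nu=P_X$ and $\alpha<1$;
\item a sieve-SGD estimator \eqref{eq:sgd} with $\omega>1/2$ and $\zeta+2\omega\alpha<1$.
\end{itemize}
\end{assumption}

For the usual tuning $\alpha=\zeta=1/(2s+1)$, the last condition reads $1/2<\omega<s$. Here $s$ is only a hyperparameter. We assume no smoothness of $f_0$ and no particular form of the risks.

\begin{theorem}\label{th:sieve}
Let finitely many candidates satisfy Assumption~\ref{as:sieve}, fix $\xi\ge0$, and put $W_n^{(k)}=\sum_{i\le n}i^\xi\E r(\hat f_i^{(k)})$. Then $\RV_n^\circ(\hat f^{(k)})/W_n^{(k)}\to1$ in probability for each $k$. Hence any minimizer $\hat k_n$ of wRV satisfies
\[
W_n^{(\hat k_n)}\big/\min_kW_n^{(k)}\to1\quad\text{in probability},
\]
and $\P(\hat k_n=k^*)\to1$ whenever \eqref{eq:goal} holds.
\end{theorem}

In particular, wRV rejects overfitting projection estimators, which answers the question in \cite[Section 6.1]{ZL}. The same analysis gives the stability of sieve-SGD.

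\begin{theorem}\label{th:stab}
For sieve-SGD under Assumption~\ref{as:sieve}, $\max_{j\le n}\E\|\nabla_j\hat f_n\|^2\asymp n^{\alpha-2}$ as $n\to\infty$. If the residuals $Y_j-\tilde f_{j-1}(X_j)$ are uniformly bounded, then also $\E[\|\nabla_j\hat f_n\|^2\mid F^j]\lesssim n^{\alpha-2}$ almost surely.
\end{theorem}

For $\alpha=\zeta$, the bound of \cite[Theorem 6.3]{ZL} is $n^{4\omega\zeta-2}$. Theorem~\ref{th:stab} replaces $4\omega>2$ by the optimal value $1$. Both theorems are proved in Appendix~\ref{app:sieve}.

\section{Discussion}
Rolling validation needs its candidates to forget their early samples, and the weights determine how fast they must forget. Symmetry provides this forgetting automatically.

Our results are asymptotic. The self-tuned rule in effect averages only about $\log\log n$ weakly dependent terms. We regard it as a description of what can be identified from one trajectory, and we do not claim that it outperforms a fixed $\xi$ at realistic sample sizes. We have not treated a diverging number of candidates. Section~\ref{sec:sieve} also leaves out kernel-SGD and the range $\zeta+2\omega\alpha\ge1$.

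\appendix

\section{Proof of Theorem~\ref{th:main}}\label{app:main}
\subsection{Sufficiency}
\emph{Case 1, and Case 2 for symmetric $h$.} Take $\rho_i=M_hi^{-a_h}/4$. The fourth moment bound and the Paley--Zygmund inequality give $\liminf_i\P[\{h_i(X)-f_0(X)\}^2\ge\rho_i]>0$. If $b_h\ge(1+a_h)/2$, then $\E\|\nabla_jh_i\|^2\lesssim\rho_i/i$. Since $a_h<a_g\le1$, Theorem~\ref{th:rate} applies.

\emph{Case 2 for $b_h>a_h/2$.} Let $N=\lfloor\log_2n\rfloor$ and $S=\{k:\sqrt N\le k\le N\}$, so that $\sum_{k\in S}1/k\to\infty$. By \eqref{eq:window} and \eqref{eq:means}, with probability tending to one some $k\in S$ has $\cA_k(h)\ge\pi_*M_h/2$. On this event $Q_n(h)\gtrsim2^{(1-a_h)\sqrt N}$. Since $\E Q_n(g)\lesssim\log n$, criterion \eqref{eq:crit} holds with $W_n=\log n$.

\emph{Cases 3 and 4.} Put $a=a_h$, $\rho_i=i^{-a}$ and $W_n=\sum_{i\le n}i^{\xi-a}$. In both cases $W_n/n^\xi\to\infty$. For either candidate $Q_n=\sum_{i\le n}i^{\xi-a}U_i$. We claim that for fixed $K$,
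\[
\Var\Big(\sum_{i\le n}i^{\xi-a}(U_i\wedge K)\Big)=o(W_n^2).
\]
In Case 4 this follows from \eqref{eq:logvar}. In Case 3, Lemma~\ref{lem:cov} applies with $\theta>1$, so the covariance for $i<l$ is $O(l^{(1-\theta)/2})=o(1)$. The diagonal terms are negligible because $\max_{i\le n}i^{\xi-a}=o(W_n)$. This proves the claim.

The fourth moment bound gives $\limsup_i\E(U_i-U_i\wedge K)\lesssim1/K$. Letting $K\to\infty$, we obtain $Q_n-\E Q_n=o_P(W_n)$. Finally, $\liminf\E Q_n(h)/W_n\ge M_h>M_g\ge\limsup\E Q_n(g)/W_n$, so \eqref{eq:crit} holds.

\subsection{Necessity}
Let the $Y_i$ be uniform on $\{-1,1\}$ and independent of the $X_i$, so $f_0=0$. All estimates below are constant functions. Nonrandom candidates are symmetric and $b$-stable for every $b$. Put $\psi(x)=\max(x,0)\wedge1$ and $\psi_m=\psi(m^{-1/2}\sum_{j\le m}Y_j)$. Replacing one sample changes $\psi_m$ by at most $2m^{-1/2}$. We use two sequences $\chi_i$. Each comes with events $\mathcal E_n$ that depend on a parameter $\lambda\in(0,1)$.
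\begin{itemize}
\item[(A)] Let $\chi_i=\psi_i$. It is symmetric and $|\nabla_j\chi_i|\le2i^{-1/2}$. Let $\mathcal E_n=\{\chi_i=0\text{ for all }\lambda n\le i\le n\}$. Brownian motion is negative throughout $[\lambda,1]$ with positive probability, so $\liminf\P(\mathcal E_n)>0$ by Donsker's theorem.
\item[(B)] Given $\theta\in(0,1)$, let $m_k=\lceil\exp(\theta^{-k})\rceil$ for $k\ge0$. Set $\chi_1=\chi_2=0$, and $\chi_i=\psi_{m_k}$ for $m_k\le i<m_{k+1}$. For such $i$ we have $m_k\ge i^\theta$, so $|\nabla_j\chi_i|\le2i^{-\theta/2}$. Let $\mathcal E_n=\{\chi_i=0\text{ for all }n^\lambda\le i\le n\}$. At most $L=2+\log\lambda/\log\theta$ values of $k$ are involved. Each event $\{\psi_{m_k}=0\}$ is decreasing in the $Y_j$ and has probability at least $1/2$. Decreasing events of independent variables are positively correlated (Harris's inequality), so $\P(\mathcal E_n)\ge2^{-L}$.
\end{itemize}
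In both constructions $\chi_i\in[0,1]$ converges in law to $\psi(Z)$, with $Z$ standard normal.

\emph{Case 1.} Let $b_h<(1+a_h)/2$, and use (B) with $\theta\ge2b_h-a_h$. Put $h_i=i^{-a_h/2}\chi_i$ and $g_i=vi^{-a_g/2}$ with $v>0$. Then $h$ is $b_h$-stable and $M_h=\E\psi(Z)^2>0$. Since $1+\xi-a_g>0$, we can choose $\lambda$ with $\lambda(1+\xi-a_h)<1+\xi-a_g$. On $\mathcal E_n$ we have $\RV_n^\circ(h)=\RV^\circ_{\lfloor n^\lambda\rfloor}(h)$, and the latter is $o_P(n^{1+\xi-a_g})$ by \eqref{eq:noise}.

The variable $\RV_n^\circ(g)$ has mean $Q_n(g)\ge v^2n^{1+\xi-a_g}/(1+\xi)$ and variance at most $4n^\xi Q_n(g)$. By Chebyshev's inequality, it is below $Q_n(g)/2$ with probability at most $16(1+\xi)/v^2$. Choose $v$ so that this bound is less than $2^{-L}$.

\emph{Case 2.} Let $b_h\le a_h/2$. Put $h_i=i^{-a_h/2}\one(Y_1=1)$ and $g_i=i^{-1/2}$. On $\{Y_1=-1\}$ we have $\RV_n^\circ(h)=0$, whereas $\RV_n^\circ(g)/\log n\to1$ in probability.

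\emph{Cases 3 and 4.} Put $a=a_h$ and $W_n=\sum_{i\le n}i^{\xi-a}$. Use (A) in Case 3, and (B) with $\theta\ge2(b_g\wedge b_h)-1$ in Case 4. The indices $i\le n$ left unconstrained by $\mathcal E_n$ carry a fraction $\lambda'+o(1)$ of $W_n$, where $\lambda'=\lambda^{1+\xi-a}$ in Case 3 and $\lambda'=\lambda$ in Case 4.

If $b_h\le b_g$, put $h_i=i^{-a/2}\chi_i$ and $g_i=vi^{-a/2}$ with $0<v^2<\E\psi(Z)^2$. On $\mathcal E_n$,
\[
Q_n(g)-Q_n(h)\ge\{v^2-\lambda'-o(1)\}W_n.
\]
If $b_g<b_h$, put $g_i=i^{-a/2}(1-\chi_i)$ and $h_i=vi^{-a/2}$ with $\E\{1-\psi(Z)\}^2<v^2<1$. On $\mathcal E_n$,
\[
Q_n(g)-Q_n(h)\ge\{1-v^2-\lambda'-o(1)\}W_n.
\]
In either situation the pair has the required stability and $M_g<M_h$. By \eqref{eq:noise}, $\RV_n^\circ-Q_n=o_P(W_n)$ for both candidates. A small enough $\lambda$ gives the claim.

\emph{Case 5.} Put $g_i=i^{-1/2}$ and $h_i=2i^{-1/2}$. By the Lindeberg central limit theorem,
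\[
n^{-\xi}\{\RV_n(h)-\RV_n(g)\}=n^{-\xi}\sum_{i\le n}\big(3i^{\xi-1}-2i^{\xi-1/2}Y_{i+1}\big)
\]
converges in law to a normal variable with mean $3/\xi$ and variance $2/\xi$. The limit is negative with positive probability.\qed

\section{Proof of Theorem~\ref{th:rate}}\label{app:rate}
Define $U_i$ for $h$ as in Lemma~\ref{lem:cov}, which applies with $\theta=1$. For some $p>0$ and all large $i$, we have $\E(U_i\wedge1)\ge p$. Let $S$ be a finite set of such indices with $H=\sum_{i\in S}1/i\ge2/p$. Then \eqref{eq:logvar} and Chebyshev's inequality give
\begin{equation}\label{eq:small}
\P\Big\{\sum_{i\in S}U_i/i<1\Big\}\le C/H.
\end{equation}

\emph{Consistency.} Put $W_n=\sum_{i\le n}i^\xi\rho_i$. Fix a large integer $\Lambda$ and let $S_m=\sum_{m/\Lambda<i\le m}U_i/i$. Since $\rho_i$ is nonincreasing,
\[
\sum_{m\le n}m^\xi\rho_mS_m\le\sum_{i\le n}\frac{U_i}{i}\sum_{i\le m<\Lambda i}m^\xi\rho_m\le\Lambda^{1+\xi}Q_n(h).
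\]
By \eqref{eq:small}, $\limsup_m\P(S_m<1)\le C/\log\Lambda$. As $W_n\to\infty$, Markov's inequality shows that $\sum_{m\le n}m^\xi\rho_m\one(S_m<1)\le W_n/2$ with probability at least $1-2C/\log\Lambda-o(1)$. On that event $Q_n(h)\ge\Lambda^{-1-\xi}W_n/2$. Since $\E Q_n(g)=o(W_n)$ and $\Lambda$ is arbitrary, \eqref{eq:crit} holds.

\emph{Almost sure selection.} Fix $\tau>1$ with $(1+\xi-a_h)/\tau^2>1+\xi-a_g$, and put $n_k=\exp(\tau^k)$. By \eqref{eq:small} and the Borel--Cantelli lemma, almost surely $\sum_{n_k<i\le n_{k+1}}U_i/i\ge1$ for all large $k$. For $n_{k+1}\le n<n_{k+2}$, this gives
\[
Q_n(h)\gtrsim n_k^{1+\xi-a_h}\ge n^{(1+\xi-a_h)/\tau^2}.
\]
Next, $\E Q_n(g)\lesssim n^{1+\xi-a_g}\log n$. Markov's inequality along $n=2^k$, Borel--Cantelli and the monotonicity of $Q_n$ give $Q_n(g)=O(n^{1+\xi-a_g}\log^3n)$ almost surely. Finally, apply \eqref{eq:noise} with $n=2^k$, $\eta=1/2$ and $t=k^2$. Almost surely, both candidates satisfy $|\RV_n^\circ-Q_n|\le Q_n/2+O(n^\xi\log^2n)$. Since $\xi\le1+\xi-a_g$, these three bounds prove the claim.\qed

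\section{Proofs of the Key Lemmas}\label{app:lemmas}
\begin{proof}[Proof of Lemma~\ref{lem:noise}]
We use the Dubins--Savage inequality \cite{DS}: if a martingale $M_m$ starts at zero and has accumulated conditional variance $\langle M\rangle_m$, then for $x,y>0$,
\[
\P\{M_m\ge x\langle M\rangle_m+y\text{ for some }m\}\le(1+xy)^{-1}.
\]
The process $M_m=\RV_m^\circ-Q_m=-2\sum_{i\le m}i^\xi\epsilon_{i+1}e_i(X_{i+1})$ is a martingale for the filtration $\sigma(F^{m+1},X_{m+2})$. For $m\le n$, it has $\langle M\rangle_m\le4\sigma^2n^\xi Q_m$. Applying the inequality to $\pm M$ with $x=\eta/(4\sigma^2n^\xi)$ and $y=tn^\xi$ gives \eqref{eq:noise}. When this event holds for both candidates,
\[
\RV_n(h)-\RV_n(g)\ge(1-\eta)\{Q_n(h)-Q_n(g)\}-2\eta Q_n(g)-2tn^\xi.
\]
Under \eqref{eq:crit}, choose $v$ small, then $\eta$ small, then $t$ large. The right side is then positive for large $n$ with probability as close to one as desired.
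\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
Let $T=\E[U_l\wedge K\mid F^l]=\int\{(e_l^2/\rho_l)\wedge K\}\,dP_X$. We first show that
\begin{equation}\label{eq:forget}
\Var(\E[T\mid F^m])\lesssim K^2ml^{-\theta}\qquad(m\le l).
\end{equation}
In the symmetric case, take the Hoeffding decomposition $T-\E T=\sum_ST_S$ over nonempty $S\subseteq\{1,\dots,l\}$. Its terms are orthogonal, and $\E T_S^2$ depends only on $|S|$. Conditioning on $F^m$ keeps exactly the terms with $S\subseteq\{1,\dots,m\}$. Since $\binom ms\le\frac ml\binom ls$ for $s\ge1$, the variance in \eqref{eq:forget} is at most $(m/l)\Var T\le K^2m/l$.

In the stable case, $x\mapsto x^2\wedge K$ is $2\sqrt K$-Lipschitz, so $|\nabla_jT|\le2(K/\rho_l)^{1/2}\|\nabla_j\hat f_l\|$. The increments $\E[T\mid F^j]-\E[T\mid F^{j-1}]=\E[\nabla_jT\mid F^j]$ are orthogonal and have second moments $O(Kl^{-\theta})$. Summing over $j\le m$ gives \eqref{eq:forget}.

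Now $U_i$ is $F^{i+1}$-measurable. Hence \eqref{eq:cov} follows from the Cauchy--Schwarz inequality and \eqref{eq:forget} with $m=i+1$. For \eqref{eq:logvar}, sum the covariances using $\sum_{l\ge i}l^{-1}(i/l)^{1/2}\le3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loglog}]
Lemma~\ref{lem:cov} applies with $\rho_i=i^{-a}$ and some $\theta\in(0,1]$. We have $\cA_k=\sum_{i\in I_k}\pi_iU_i$, where $\pi_i=2^{-k(1-a)}i^{-a}$ and $\sum_{i\in I_k}\pi_i\le1$. Put $\bar\cA_k=\sum_{i\in I_k}\pi_i(U_i\wedge k)$. The fourth moment bound gives $\E\bar\cA_k^2\lesssim1$ and $\E(\cA_k-\bar\cA_k)\lesssim1/k$. Thus $\sum_k(\cA_k-\bar\cA_k)/k$ has a finite mean, and it is enough to treat $\bar\cA_k$.

For $k\le l<2k/\theta$, we use $|\Cov(\bar\cA_k,\bar\cA_l)|\lesssim1$. For $l\ge2k/\theta$, \eqref{eq:cov} gives
\[
|\Cov(\bar\cA_k,\bar\cA_l)|\lesssim kl\,2^{(k-\theta l)/2}\le l^22^{-\theta l/4}.
\]
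Therefore $\sum_{l\ge k}|\Cov(\bar\cA_k,\bar\cA_l)|/l\lesssim1$, and $\Var(\sum_{k\in S}\bar\cA_k/k)\lesssim\sum_{k\in S}1/k$. This proves \eqref{eq:window}.

Let $\Sigma_N=\sum_{k\le N}\bar\cA_k/k$ and $N_t=\lceil e^{t^2}\rceil$. Chebyshev's inequality and Borel--Cantelli give $\Sigma_{N_t}-\E\Sigma_{N_t}=o(t^2)$ almost surely. Since $\Sigma_N$ is nondecreasing and $\E\Sigma_{N_{t+1}}-\E\Sigma_{N_t}=O(t)$, it follows that $\Sigma_N-\E\Sigma_N=o(\log N)$.
\end{proof}

\section{Proof of Theorem~\ref{th:self}}\label{app:self}
Put $c=1-a_h$ and $H_N=\sum_{k\le N}1/k$. The conclusions of Lemma~\ref{lem:loglog} hold for both candidates. For $g$ under a rate gap they hold trivially, because then $\sum_k\E\cA_k(g)<\infty$. Note also that $\E V_k\lesssim2^{kc}$.

\emph{Step 1: the ideal exponent.} Define
\[
D_k=2^{-kc}\{L_k(h)-L_k(g)\}=\cA_k(h)-\cA_k(g)-2^{1-kc}\sum_{i\in I_k}\epsilon_{i+1}(h_i-g_i)(X_{i+1}).
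\]
The last terms are martingale differences in $k$, with second moments at most $4\sigma^22^{-2kc}\E V_k\lesssim1$. Their sum with weights $1/k$ therefore converges almost surely. With Lemma~\ref{lem:loglog}, this gives
\begin{equation}\label{eq:RN}
R_N:=\sum_{k\le N}\frac{D_k-\E D_k}{k}=o(H_N)\quad\text{almost surely}.
\end{equation}
By \eqref{eq:means}, there is $\mu>0$ with $\E D_k\ge\mu$ for all large $k$.

\emph{Step 2: the estimated exponent.} By Markov's inequality and Borel--Cantelli, almost surely $V_k\le k^22^{kc}$ for all large $k$. Hence $\limsup_N\hat c_N\le c$ almost surely.

For a lower bound, choose $x<y$ strictly between the two middle terms of \eqref{eq:means}. Let $\Lambda\ge3$, $S=\{k:N/\Lambda<k\le N\}$ and $H=\sum_{k\in S}1/k$, so that $H\to\log\Lambda$. By \eqref{eq:window}, with probability at least $1-C(\log\Lambda)^{-1/2}-o(1)$,
\[
\sum_{k\in S}\cA_k(h)/k\ge yH\qquad\text{and}\qquad\sum_{k\in S}\cA_k(g)/k\le xH.
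\]
On this event, the triangle inequality in a weighted $\ell_2$ norm gives $\sum_{k\in S}2^{-kc}V_k/k\ge vH$, where $v=(\sqrt y-\sqrt x)^2$. So $V_k\ge v2^{kc}$ for some $k\in S$. Once $N\ge\Lambda^2$, this implies $\hat c_N\ge c-\Lambda|\log_2v|/N$.

Put $w_k=2^{k(c-\hat c_N)}$ and $\Omega_N=\sum_{k\le N}w_k/k$. Since $\Lambda$ is arbitrary, the lower bound on $\hat c_N$ gives $\max_{k\le N}w_k=O_P(1)$. The upper bound gives $\liminf_Nw_k\ge1$ for each fixed $k$, so $\Omega_N\to\infty$ almost surely.

\emph{Step 3: summation by parts.} Fix $T\ge1$ and put $\eta=\mu/(4T)$. By \eqref{eq:RN}, there is a finite random variable $\Gamma\ge0$ with $|R_k|\le\eta H_k+\Gamma$ for all $k$. On the event $\{\max_{k\le N}w_k\le T\}$, consider
\[
\sum_{k\le N}w_k\frac{D_k-\E D_k}{k}=w_NR_N+\sum_{k<N}(w_k-w_{k+1})R_k.
\]
If $\hat c_N\ge c$, the $w_k$ are nonincreasing and at most one, so this has absolute value at most $\eta\Omega_N+\Gamma$. Otherwise they increase within $[1,T]$. The absolute value is then at most $2T(\eta H_N+\Gamma)$, and $H_N\le\Omega_N$. In both situations,
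\[
\SRV_N(h)-\SRV_N(g)=\sum_{k\le N}\frac{w_kD_k}{k}\ge\mu\Omega_N-CT-2T(\eta\Omega_N+\Gamma)=\frac\mu2\Omega_N-T(C+2\Gamma).
\]
The right side tends to infinity almost surely. Letting $T\to\infty$ proves part 1.

\emph{Part 2.} Use the sign model of Appendix~\ref{app:main}, with $g_i=i^{-a_g/2}$ and $h_i=g_i+i^{-a_h/2}\one(Y_1=1)$. For the last assertion, use $h_i=i^{-a_h/2}$ and $g_i=h_i\one(Y_1=-1)$. Both pairs have the stated properties. On $\{Y_1=-1\}$ the two trajectories coincide, so the rule receives the same input under both labelings. Given this event, which has probability $1/2$, its two error probabilities sum to one.\qed

\section{Proofs for Sieve Estimators}\label{app:sieve}
Let $\cV_i=\operatorname{span}\{\phi_k:k\le J_i\}$. By the density bounds, the Gram matrix of $\phi_1,\dots,\phi_{J_i}$ in $L_2(P_X)$ has eigenvalues in $[\underline p,\bar p]$. With Bessel's inequality in $L_2(\nu)$, this gives
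\begin{equation}\label{eq:frame}
\sum_k\langle v,\phi_k\rangle^2\le\bar p\|v\|^2\ \text{ for all }v,\qquad \sum_{k\le J_i}\langle v,\phi_k\rangle^2\ge\underline p\|v\|^2\ \text{ for }v\in\cV_i.
\end{equation}
Both theorems rest on the following representation, proved in Appendix~\ref{app:rep}.

\begin{lemma}\label{lem:rep}
Under Assumption~\ref{as:sieve}, $\E r(\hat f_n)\to0$ and $\hat f_n-\E\hat f_n=n^{-1}\sum_{j\le n}\Psi_{j,n}+\mathcal R_n$, where $\E\|\mathcal R_n\|^2=o(J_n/n)$. The functions $\Psi_{1,n},\dots,\Psi_{n,n}$ are independent and centered. For large $n$ and every fixed $v\in L_2(P_X)$,
\[
\|\Psi_{j,n}\|^2\lesssim J_n(1+\epsilon_j^2),\qquad \E\langle v,\Psi_{j,n}\rangle^2\lesssim\|v\|^2\log^2(2J_n),\qquad \sum_{j\le n}\E\|\Psi_{j,n}\|^2\gtrsim nJ_n.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{th:sieve}}
\emph{Concentration of the risk.} Let $\beta_n=\E\hat f_n-f_0$ and $\bar\Psi_n=n^{-1}\sum_j\Psi_{j,n}$. Then $\mu_n:=\E\|\beta_n+\bar\Psi_n\|^2\gtrsim J_n/n$. Expand
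\[
\|\beta_n+\bar\Psi_n\|^2=\|\beta_n\|^2+\frac1{n^2}\sum_j\|\Psi_{j,n}\|^2+2\langle\beta_n,\bar\Psi_n\rangle+\frac1{n^2}\sum_{j\ne l}\langle\Psi_{j,n},\Psi_{l,n}\rangle.
\]
The last two terms are centered. By independence and the second bound of Lemma~\ref{lem:rep}, each has second moment $O(\mu_nn^{-1}\log^2(2J_n))=o(\mu_n^2)$. The variables $\|\Psi_{j,n}\|^2/J_n$ are independent in $j$ and uniformly integrable. By the $L_1$ law of large numbers, the second term differs from its mean by $o(J_n/n)$ in $L_1$. Adding $\mathcal R_n$ and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:riskconc}
\E|r(\hat f_n)-\E r(\hat f_n)|=o(\E r(\hat f_n)),\qquad \E r(\hat f_n)\gtrsim J_n/n.
\end{equation}
In particular, $W_n=\sum_{i\le n}i^\xi\E r(\hat f_i)\gtrsim n^\xi J_n$.

\emph{Concentration of $Q_n$.} Every $v\in\cV_i$ has $\|v\|_\infty\lesssim\sqrt{J_i}\|v\|$. So for a fixed finite combination $v_0$ of basis functions and large $i$,
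\[
\|e_i\|_\infty\le\|v_0-f_0\|_\infty+C\sqrt{J_i}\,(\|e_i\|+\|v_0-f_0\|).
\]
We can make $\|v_0-f_0\|$ arbitrarily small, and $\E\|e_i\|^2\to0$. Hence, for each $\eta>0$, the $F^i$-measurable event $\mathcal G_i=\{\|e_i\|_\infty^2\le\eta J_i\}$ has probability tending to one. By \eqref{eq:riskconc}, $\E[r(\hat f_i)\one(\mathcal G_i^c)]=o(\E r(\hat f_i))$. It follows that, up to an error that is $o(W_n)$ in $L_1$,
\[
Q_n-W_n=\sum_{i\le n}i^\xi\{e_i(X_{i+1})^2-r(\hat f_i)\}\one(\mathcal G_i).
\]
The right side is a martingale with variance at most $\eta n^\xi J_nW_n\lesssim\eta W_n^2$. Since $\eta$ is arbitrary, $Q_n/W_n\to1$ in $L_1$. As $W_n/n^\xi\to\infty$, \eqref{eq:noise} gives $\RV_n^\circ/W_n\to1$ in probability.

The efficiency statement follows because there are finitely many candidates. Each $W_n^{(k)}$ diverges, so \eqref{eq:goal} implies $\limsup_nW_n^{(k^*)}/W_n^{(k)}<1$ for $k\ne k^*$. This gives consistency.\qed

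\subsection{The Mean Dynamics of Sieve-SGD}
Put $q_k=k^{-2\omega}$, $\kappa^2=\sup_x\sum_kq_k\phi_k(x)^2<\infty$ and $\delta=1-\zeta-2\omega\alpha\in(0,1)$. For $v=\sum_kv[k]\phi_k$, let $|v|_\cK^2=\sum_kv[k]^2/q_k$. Thus $\|v\|\lesssim|v|_\cK$ and $|\cK_i(x,\cdot)|_\cK\le\kappa$. Define the operators
\[
T_iv=\sum_{k\le J_i}q_k\langle v,\phi_k\rangle\phi_k,\qquad \Phi_{j,l}=(I-\gamma_lT_l)\cdots(I-\gamma_{j+1}T_{j+1}),\qquad G_{j,n}=\gamma_j\sum_{l=j}^n\Phi_{j,l},
\]
with $\Phi_{j,j}=I$. Each $T_i$ is self-adjoint on $L_2(P_X)$, and $\langle v,T_iv\rangle=|T_iv|_\cK^2\le\kappa^2\|v\|^2$. Fix $j_0$ with $\gamma_{j_0}\kappa^2\le1$. For $i\ge j_0$, the map $I-\gamma_iT_i$ is a contraction of $L_2(P_X)$. The $T_i$ need not commute.

For $v\in\cV_i$, the $\cK$-inner product of $v$ and $T_iv$ equals $\|v\|^2$. Hence, if $v\in\cV_m$ and $v_l=\Phi_{m,l}v$, then $v_l\in\cV_l$, and for $l\ge\max(m,j_0)$,
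\begin{equation}\label{eq:step}
|v_{l+1}|_\cK^2\le|v_l|_\cK^2-\gamma_{l+1}\|v_l\|^2\le(1-\underline p\gamma_{l+1}q_{J_l})|v_l|_\cK^2.
\end{equation}
The steps before $j_0$ cost only a constant factor, and $\gamma_{l+1}q_{J_l}\gtrsim l^{\delta-1}$. Thus, for some $c_0>0$,
\begin{equation}\label{eq:energy}
\sum_{l\ge m}\gamma_{l+1}\|v_l\|^2\lesssim|v|_\cK^2,\qquad |v_l|_\cK\lesssim e^{-c_0(l^\delta-m^\delta)}|v|_\cK.
\end{equation}

\begin{lemma}\label{lem:G}
Let $z\in\mathbb R^{J_j}$ and $u=\sum_{k\le J_j}q_kz_k\phi_k$. Then
\begin{equation}\label{eq:upper}
\gamma_j\sum_{l\ge j}\|\Phi_{j,l}u\|\lesssim\min\big\{|z|_2\log(2J_j),\ |z|_\infty\sqrt{J_j}\big\}.
\end{equation}
Moreover, $\|G_{j,n}u\|\gtrsim|z|_2$ for all large $j$ and all $n\ge2j$.
\end{lemma}

\begin{proof}
The finitely many $j<j_0$ are covered by \eqref{eq:energy}, so let $j\ge j_0$. Write $q=q_{J_j}$, $u_l=\Phi_{j,l}u$ and $\ell=j+\lceil j^{1-\delta/2}\rceil\le2j$. On $[j,2j]$ we have $\gamma_j/2\le\gamma_l\le\gamma_j$ and $q_{J_l}\asymp q$. Since $\ell^\delta-j^\delta\gtrsim j^{\delta/2}$ and $|u|_\cK\le|z|_2$, \eqref{eq:energy} gives
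\begin{equation}\label{eq:tail}
\sum_{l\ge\ell}|u_l|_\cK=O(j^{-p})|z|_2\quad\text{for every }p>0.
\end{equation}

\emph{Step 1: a crude bound.} For $j\le m\le2j$ and $v\in\cV_m$, we claim that
\begin{equation}\label{eq:crude}
\gamma_j\sum_{l=m}^{2j}\|\Phi_{m,l}v\|\lesssim q^{-1/2}|v|_\cK.
\end{equation}
Cut the range into stretches of $\lceil1/(\gamma_jq)\rceil$ steps. By the Cauchy--Schwarz inequality and the first part of \eqref{eq:energy}, a stretch starting at $l_0$ contributes $O(q^{-1/2}|\Phi_{m,l_0}v|_\cK)$. By \eqref{eq:step}, these norms decrease geometrically from one stretch to the next. This proves \eqref{eq:crude}.

\emph{Step 2: freezing the operator.} Suppose that $z_k=0$ for $k<k_0$, where $1\le k_0\le J_j$. Let $\tilde u_l=\prod_{m=j+1}^l(I-\gamma_mT_j)u$. By \eqref{eq:frame}, the eigenvalues of $T_j$ on $\cV_j$ lie in $[\underline pq,\kappa^2]$, and $u=T_jw$ for some $w\in\cV_j$ with $\|w\|\lesssim|z|_2$. Also $\|u\|\lesssim q_{k_0}|z|_2$. For $l\le2j$ and $\tau=\gamma_j(l-j)/2$, the spectral theorem gives
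\[
\|\tilde u_l\|\le\min\Big\{\|u\|,\ \sup_{\lambda\ge\underline pq}\lambda e^{-\lambda\tau}\|w\|\Big\}\lesssim|z|_2\min\{q_{k_0},\ \tau^{-1}e^{-\underline pq\tau/2}\}.
\]
The last minimum is nonincreasing in $\tau$, and its integral over $(0,\infty)$ is $O(1+\log(q_{k_0}/q))$. Therefore
\begin{equation}\label{eq:frozen}
\gamma_j\sum_{l=j}^{2j}\|\tilde u_l\|\lesssim|z|_2\{1+\log(J_j/k_0)\}.
\end{equation}

\emph{Step 3: the upper bound.} Subtracting the two recursions gives
\[
u_l-\tilde u_l=-\sum_{m=j+1}^l\gamma_m\Phi_{m,l}(T_m-T_j)\tilde u_{m-1}.
\]
By \eqref{eq:frame}, $|(T_m-T_j)v|_\cK^2\le\bar pq\|v\|^2$. So \eqref{eq:crude} yields $\gamma_j\sum_{l=j}^{2j}\|u_l-\tilde u_l\|\lesssim\gamma_j\sum_{l=j}^{2j}\|\tilde u_l\|$. With \eqref{eq:tail} and \eqref{eq:frozen}, the left side of \eqref{eq:upper} is $O(|z|_2\{1+\log(J_j/k_0)\})$.

Taking $k_0=1$ gives the first bound in \eqref{eq:upper}. For the second, split $z$ over the ranges $2^{-s-1}J_j<k\le2^{-s}J_j$, $s\ge0$. The $s$-th piece contributes $O(|z|_\infty(2^{-s}J_j)^{1/2}(s+1))$, and we sum over $s$.

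\emph{Step 4: the lower bound.} Let $y=\sum_{l=j}^{\ell-1}\gamma_{l+1}u_l$. In the identity $u-u_\ell=\sum_{l=j}^{\ell-1}\gamma_{l+1}T_{l+1}u_l$, compare the coefficients of $\phi_k$ for $k\le J_j$. This gives $\langle y,\phi_k\rangle=z_k-u_\ell[k]/q_k$. By \eqref{eq:frame} and \eqref{eq:tail},
\[
\sqrt{\bar p}\,\|y\|\ge|z|_2-q^{-1/2}|u_\ell|_\cK\ge\{1-o(1)\}|z|_2.
\]
For $j\le l<\ell$, we have $0\le\gamma_j-\gamma_{l+1}\lesssim j^{-\delta/2}\gamma_j$. So \eqref{eq:upper} and \eqref{eq:tail} give $\|G_{j,n}u-y\|=o(1)|z|_2$ as $j\to\infty$, uniformly in $n\ge2j$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:rep}}\label{app:rep}
For the projection estimator, take $\mathcal R_n=0$ and let $\Psi_{j,n}$ be $Y_j\sum_{k\le J_n}\phi_k(X_j)\phi_k$ minus its mean. The first bound holds because $f_0$ and the basis are bounded. The second follows from $\E[Y_1^2\mid X_1]\lesssim1$ and orthonormality. The third follows from $\Var\{Y_1\phi_k(X_1)\}\ge\underline\sigma^2$. The risk tends to zero because $J_n\to\infty$ and $J_n/n\to0$.

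For sieve-SGD, put $d_i=\tilde f_i-f_0$ and $\Delta_i=d_{i-1}(X_i)\cK_i(X_i,\cdot)-T_id_{i-1}$. Then
\begin{equation}\label{eq:rec}
d_i=(I-\gamma_iT_i)d_{i-1}+\gamma_i\{\epsilon_i\cK_i(X_i,\cdot)-\Delta_i\}.
\end{equation}
The two terms in braces are martingale differences and are uncorrelated. Hence
\begin{equation}\label{eq:last}
\E\|d_n\|^2\le\|\Phi_{0,n}f_0\|^2+s_n\Big(\sigma^2+\max_{j<n}\E\|d_j\|^2\Big),\qquad s_n=\sum_{j\le n}\gamma_j^2\sup_x\|\Phi_{j,n}\cK_j(x,\cdot)\|^2.
\end{equation}
By the second part of \eqref{eq:energy}, the terms $j<n/2$ contribute $o(1)$ to $s_n$. For $j\ge n/2\ge j_0$, the norm $\|\Phi_{j,l}\cK_j(x,\cdot)\|$ is nonincreasing in $l$. The first part of \eqref{eq:energy} then bounds the $j$-th term by $O(\gamma_n/(n-j+1))$. Since $\gamma_n\log n\to0$, we get $s_n\to0$.

For fixed $j\ge j_0$, we have $\Phi_{0,j}f_0\in f_0+\cV_j$. The map $\Phi_{j,n}$ is a contraction and tends to zero on $\cV_j$. So $\limsup_n\|\Phi_{0,n}f_0\|$ is at most the distance from $f_0$ to $\cV_j$, which tends to zero with $j$. Now \eqref{eq:last} shows first that $\E\|d_n\|^2$ is bounded, and then that it tends to zero. By convexity, $\E r(\hat f_n)\to0$.

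Averaging the solution of \eqref{eq:rec} gives the representation, with
\[
\Psi_{j,n}=\epsilon_jG_{j,n}\cK_j(X_j,\cdot),\qquad \mathcal R_n=-\frac1n\sum_{j\le n}G_{j,n}\Delta_j.
\]
Apply Lemma~\ref{lem:G} with $z_k=\phi_k(x)$. It gives
\begin{equation}\label{eq:supG}
\sup_x\|G_{j,n}\cK_j(x,\cdot)\|^2\lesssim J_j.
\end{equation}
This proves the first bound on $\Psi_{j,n}$. It also gives $\E\|\mathcal R_n\|^2\lesssim n^{-2}\sum_{j\le n}J_j\E\|d_{j-1}\|^2=o(J_n/n)$.

By \eqref{eq:upper}, the linear map $z\mapsto G_{j,n}u$ has norm $O(\log(2J_j))$. So $\langle v,G_{j,n}\cK_j(x,\cdot)\rangle=\sum_{k\le J_j}t_k\phi_k(x)$ for a vector $t$ with $|t|_2\lesssim\|v\|\log(2J_j)$. This gives the second bound. Finally, for $n/4\le j\le n/2$ and large $n$, the lower bound of Lemma~\ref{lem:G} gives $\E\|\Psi_{j,n}\|^2\gtrsim\underline\sigma^2\sum_{k\le J_j}\|\phi_k\|^2\gtrsim J_n$. This gives the third bound.\qed

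\subsection{Proof of Theorem~\ref{th:stab}}
Let $(X_j',Y_j')$ replace the $j$-th sample, and let $\E'$ denote expectation given $F^j$ and $(X_j',Y_j')$. Put $\eta_l=\nabla_j\tilde f_l$, $\varrho=Y_j-\tilde f_{j-1}(X_j)$ and $\varrho'=Y_j'-\tilde f_{j-1}(X_j')$. Then $\eta_l=0$ for $l<j$, and
\[
\eta_j=\gamma_j\{\varrho\cK_j(X_j,\cdot)-\varrho'\cK_j(X_j',\cdot)\},\qquad \eta_l=\eta_{l-1}-\gamma_l\eta_{l-1}(X_l)\cK_l(X_l,\cdot)\quad(l>j).
\]
Expanding the square gives, for $l>j$,
\[
\E'|\eta_l|_\cK^2\le\E'|\eta_{l-1}|_\cK^2-\gamma_l(2-\gamma_l\kappa^2)\E'\|\eta_{l-1}\|^2.
\]
So \eqref{eq:step} and \eqref{eq:energy} hold for $\eta_l$ in mean square. Use the first part of \eqref{eq:energy} for $l\le2j$ and the second part for $l>2j$. This gives
\[
\sum_{l\ge j}\E'\|\eta_l\|^2\lesssim|\eta_j|_\cK^2/\gamma_j\lesssim\varrho^2+\varrho'^2.
\]
With the martingale differences $\Delta_m'=\eta_{m-1}(X_m)\cK_m(X_m,\cdot)-T_m\eta_{m-1}$, we have
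\[
n\nabla_j\hat f_n=\gamma_j^{-1}G_{j,n}\eta_j-\sum_{m=j+1}^nG_{m,n}\Delta_m'.
\]
By orthogonality and \eqref{eq:supG},
\[
n^2\E'\|\nabla_j\hat f_n\|^2\lesssim J_j(\varrho^2+\varrho'^2)+J_n\sum_{l\ge j}\E'\|\eta_l\|^2\lesssim J_n(\varrho^2+\varrho'^2).
\]
This proves the conditional bound for bounded residuals. In general, $\E\varrho^2=\E\varrho'^2\le\sigma^2+\E\|d_{j-1}\|^2\lesssim1$, which proves the unconditional upper bound. For the lower bound, the Efron--Stein inequality and Lemma~\ref{lem:rep} give
\[
\sum_{j\le n}\E\|\nabla_j\hat f_n\|^2\ge\E\|\hat f_n-\E\hat f_n\|^2\gtrsim J_n/n.
\]
Hence some $j\le n$ has $\E\|\nabla_j\hat f_n\|^2\gtrsim n^{\alpha-2}$.\qed

\end{document}
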